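# SHORT PROOFS OF THE ISOMORPHISM THEOREMS FOR SEMIGROUPOID C\*-ALGEBRAS

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification:* Primary 46L05; secondary 18B40.

> Exel attached a C\*-algebra to every semigroupoid and proved that this construction recovers the Cuntz–Krieger algebras of arbitrary 0–1 matrices and the C\*-algebras of row-finite higher-rank graphs without sources. We give a short, self-contained proof of both statements. For a matrix, each tightness relation is obtained by adding finitely many Cuntz–Krieger relations and cancelling. For a higher-rank graph, it is the image of an equality of sets of paths under a Boolean homomorphism.

## 1. Introduction.

Many C\*-algebras are generated by partial isometries indexed by the paths in a combinatorial object. In [**5**] Exel proposed a single recipe for such algebras which uses only the partially defined product of paths. From a *semigroupoid* $\Lambda$ it produces a unital C\*-algebra $\tilde{\mathcal O}(\Lambda)$, universal for *tight representations*, and a subalgebra $\mathcal O(\Lambda)$.

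The main result of [**5**] has two parts. For the Markov semigroupoid of a 0–1 matrix $A$ without zero rows, $\tilde{\mathcal O}(\Lambda)$ is the algebra $\tilde{\mathcal O}_A$ of Exel and Laca [**5**: 6.2]. For a row-finite higher-rank graph without sources, $\mathcal O(\Lambda)$ is the algebra $C^*(\Lambda)$ of Kumjian and Pask [**5**: 8.7]. We prove both parts in full, in (4.2) and (5.4).

The difficulty is the same in the two cases. Tightness imposes a relation for every finite *covering*, while the classical presentations mention only very special coverings. One must show that these few relations imply all the others.

For a matrix, the proof in [**5**] thins the covering to a partition, splits the partition by first letters, and treats the pieces by an induction on length, with maximality arguments at each stage. Commutativity of the projections is imported from the theory of partial group representations. To see what we do instead, take two letters $a,b$ and forbid only the word $bb$. The Cuntz–Krieger relations give
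$$
P_a+P_b=1,\qquad P_{aa}+P_{ab}=P_a,\qquad P_{ba}=P_b
$$
for the final projections. Adding and cancelling leaves $P_{aa}+P_{ab}+P_{ba}=1$, the relation for the covering $\{aa,ab,ba\}$. One such sum handles any finite covering, even when its members overlap and the matrix has infinite rows. The commutativity is checked directly.

For a higher-rank graph, the proof in [**5**] first develops a tightness criterion for categories [**5**: 7.3, 7.4], which takes several case distinctions. It then obtains commutativity from the product formula [**9**: 3.1] and verifies the criterion in a further lemma. Here all three steps are replaced by one observation. For each degree $n$, adding up the projections of the paths of degree $n$ in a set is a unital Boolean homomorphism, and for large $n$ its range contains any given finite collection of initial and final projections.

The later treatments known to us keep the reduction to a criterion. Bédos, Kaliszewski, Quigg and Spielberg [**1**: 3.17] adapt Exel's argument to finitely aligned left cancellative categories. Donsig and Milan [**4**] and Exel [**6**] reduce tightness for inverse semigroups to a cover-to-join condition, which must then be derived from the relations at hand. Jones and Lawson [**8**] study that condition for graphs of finite in-degree by passing to orthogonal covers and shrinking them step by step. We need no such criterion. Apart from elementary C\*-algebra theory, we use only the existence of universal C\*-algebras [**3**].

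Several ingredients are borrowed. The easy implications, from tightness to the classical relations, are proved essentially as in [**5**]. Lemma (5.2) and the choice of a degree dominating a covering come from the proof of [**5**: 8.6], and formula (4.2.1) comes from the proof of [**7**: 3.2]. The partition of unity by paths of a fixed degree is noted in [**9**: 1.6.v], and Boolean rings of sets of paths are central to Spielberg's work [**10**]. Finally, the cancellation above is a version of the classical identity $\underline C-1=\underline P(\underline I-1)$ for a maximal prefix code $C$ over an alphabet $I$, where $P$ is the set of proper prefixes and underlining denotes the formal sum [**2**: Chapter 3].

## 2. Semigroupoids.

This section and the next recall the definitions of [**5**].

**2.1. Definition.** A *semigroupoid* is a set $\Lambda$ with a partially defined product obeying the following rule. For $f,g,h\in\Lambda$, the statements "$fg$ and $gh$ are defined", "$(fg)h$ is defined" and "$f(gh)$ is defined" are equivalent, and they imply $(fg)h=f(gh)$.

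Write $\Lambda^f$ for the set of $g\in\Lambda$ such that $fg$ is defined. Adjoin a new symbol to form $\tilde\Lambda=\Lambda\sqcup\{1\}$, and put $\Lambda^1=\Lambda$. For finite, possibly empty, sets $F,G\subseteq\tilde\Lambda$, let
$$
\Lambda^{F,G}=\{h\in\Lambda:\ h\in\Lambda^f\text{ for all }f\in F,\ \ h\notin\Lambda^g\text{ for all }g\in G\}.
$$

**2.2. Definition.** The *multiples* of $f\in\Lambda$ are $f$ itself and the products $fg$ with $g\in\Lambda^f$. Two elements *intersect* if they have a common multiple, and are *disjoint* if they do not. A *covering* of $X\subseteq\Lambda$ is a set $H\subseteq X$ such that each element of $X$ intersects some element of $H$.

## 3. Representations of semigroupoids.

For any family $\{S_f\}$ in a unital C\*-algebra we use the notation
$$
Q_f=S_f^*S_f,\qquad P_f=S_fS_f^*,\qquad Q_{F,G}=\prod_{f\in F}Q_f\prod_{g\in G}(1-Q_g),
$$
the last one when the $Q_f$ commute. For the adjoined symbol we set $S_1=Q_1=1$.

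**3.1. Definition.** A *representation* of $\Lambda$ is a family of partial isometries $\{S_f\}_{f\in\Lambda}$ in a unital C\*-algebra such that all the projections $P_f$, $Q_g$ commute with one another, and

- (i) $S_fS_g=S_{fg}$ and $Q_fP_g=P_g$ when $g\in\Lambda^f$,
- (ii) $S_fS_g=0$ when $g\notin\Lambda^f$,
- (iii) $P_fP_g=0$ when $f$ and $g$ are disjoint.

It is convenient to regroup these axioms.

**3.2. Proposition.** *A family of partial isometries $\{S_f\}_{f\in\Lambda}$ is a representation if and only if, for all $f,g\in\Lambda$,*

- (a) *$S_fS_g=S_{fg}$ when $g\in\Lambda^f$,*
- (b) *$Q_fS_g=S_g$ when $g\in\Lambda^f$, and $Q_fS_g=0$ otherwise,*
- (c) *$Q_fQ_g=Q_gQ_f$,*
- (d) *$P_fP_g=P_gP_f$, and this product vanishes when $f$ and $g$ are disjoint.*

*Proof.* For partial isometries, $Q_fP_g=P_g$ is equivalent to $Q_fS_g=S_g$, and $S_fS_g=0$ is equivalent to $Q_fS_g=0$. Under (b) the product $Q_fP_g$ is $P_g$ or $0$. It is thus self-adjoint, so $Q_f$ commutes with $P_g$. $\square$

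**3.3. Definition.** A representation is *tight* if
$$
\bigvee_{h\in H}P_h=Q_{F,G}
$$
whenever $F,G\subseteq\tilde\Lambda$ are finite and $H$ is a finite covering of $\Lambda^{F,G}$. The universal unital C\*-algebra generated by a tight representation $S$ is denoted $\tilde{\mathcal O}(\Lambda)$, and $\mathcal O(\Lambda)$ is its C\*-subalgebra generated by $\{S_f:f\in\Lambda\}$.

Empty sums and joins are $0$, and empty products are $1$.

## 4. The Markov semigroupoid.

Fix a set $I$ of *letters* and a 0–1 matrix $A$ indexed by $I\times I$. The *Markov semigroupoid* $\Lambda$ consists of the words $\alpha=\alpha_1\cdots\alpha_n$, $n\ge1$, with $A(\alpha_t,\alpha_{t+1})=1$ for $t<n$. The product is concatenation, defined whenever the result lies in $\Lambda$. Prefixes are understood to be nonempty, and a *proper* prefix of $\alpha$ is one other than $\alpha$.

Two facts are immediate. Two words intersect exactly when one is a prefix of the other. Membership of a word in $\Lambda^{F,G}$ depends only on its first letter.

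**4.1. Definition** [**7**: Section 1 and 7.1]. The algebra $\tilde{\mathcal O}_A$ is the universal unital C\*-algebra generated by partial isometries $\{S_i\}_{i\in I}$ such that

- (i) the $Q_i$ commute,
- (ii) $S_i^*S_j=0$ for $i\ne j$,
- (iii) $Q_iS_j=A(i,j)S_j$,
- (iv) $Q_{F,G}=\sum_{j\in I\cap\Lambda^{F,G}}P_j$ for all finite $F,G\subseteq I$ such that $I\cap\Lambda^{F,G}$ is finite.

In [**7**] the sum in (iv) is written with the coefficients $\prod_{x\in F}A(x,j)\prod_{y\in G}(1-A(y,j))$, which form the indicator function of $I\cap\Lambda^{F,G}$. Both [**5**] and [**7**] assume that $A$ has no zero rows, but the argument below does not need this.

**4.2. Theorem.** *If $\Lambda$ is the Markov semigroupoid of $A$, then $\tilde{\mathcal O}(\Lambda)\cong\tilde{\mathcal O}_A$, by an isomorphism matching the generators $S_i$, $i\in I$.*

*Proof.* Let $S$ be a tight representation. Distinct letters are disjoint, so (3.2) gives (4.1.i–iii). The letters in $\Lambda^{F,G}$ cover $\Lambda^{F,G}$, so tightness gives (4.1.iv).

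Conversely, let $\{S_i\}_{i\in I}$ satisfy (4.1), and put $S_\alpha=S_{\alpha_1}\cdots S_{\alpha_n}$. Since $S_j^*Q_iS_j=Q_j$ when $A(i,j)=1$, the product $S_\alpha^*S_\alpha$ collapses from the middle to
$$
Q_\alpha=Q_{\alpha_n}. \tag{4.2.1}
$$
Hence $S_\alpha$ is a partial isometry, and (3.2.a–c) follow from the definition of $S_\alpha$ and (4.1.i, iii). If $\alpha$ is a prefix of $\beta$, then $P_\beta\le P_\alpha$. If neither word is a prefix of the other, write $\alpha=\gamma i\alpha'$ and $\beta=\gamma j\beta'$ with letters $i\neq j$, where any of $\gamma,\alpha',\beta'$ may be empty and is then read as $1$. As $Q_\gamma S_j=S_j$,
$$
S_\alpha^*S_\beta=S_{\alpha'}^*S_i^*Q_\gamma S_jS_{\beta'}=S_{\alpha'}^*S_i^*S_jS_{\beta'}=0 .
$$
This proves (3.2.d), so $S$ is a representation.

To prove tightness, let $H$ be a finite covering of $X=\Lambda^{F,G}$. If $1\in G$, then $H=\varnothing$ and $Q_{F,G}=0$, as required. Otherwise we may assume $F,G\subseteq I$, because deleting $1$ from $F$ and replacing the words in $F$ and $G$ by their last letters changes neither $X$ nor $Q_{F,G}$. Consider
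$$
K=\{\beta\in X:\ \text{no proper prefix of }\beta\text{ lies in }H\}.
$$
Each $\beta\in K$ intersects some $h\in H$, and must then be a prefix of $h$. So $K$ is finite.

A letter lies in $K$ exactly when it lies in $X$. A longer word $\alpha j\in\Lambda$ lies in $K$ exactly when $\alpha\in K\setminus H$. Thus
$$
K=(I\cap X)\ \sqcup\bigsqcup_{\alpha\in K\setminus H}\{\alpha j:\ j\in I\cap\Lambda^\alpha\}. \tag{4.2.2}
$$
Every block on the right is finite because $K$ is, so (4.1.iv) applies to each of them. With (4.2.1) it gives
$$
\sum_{j\in I\cap X}P_j=Q_{F,G},\qquad
\sum_{j\in I\cap\Lambda^\alpha}P_{\alpha j}=S_\alpha Q_\alpha S_\alpha^*=P_\alpha\quad(\alpha\in K\setminus H).
$$
Summing over (4.2.2) yields $\sum_{\beta\in K}P_\beta=Q_{F,G}+\sum_{\alpha\in K\setminus H}P_\alpha$, and after cancellation
$$
Q_{F,G}=\sum_{h\in K\cap H}P_h .
$$
Therefore $Q_{F,G}\le\bigvee_{h\in H}P_h$. The opposite inequality holds because $Q_{F,G}S_h=S_h$ for every $h\in X$, by (3.2.b). So $S$ is tight.

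The two universal properties now give unital \*-homomorphisms in both directions which match the $S_i$, $i\in I$. These elements and $1$ generate both algebras, so the homomorphisms are mutually inverse. $\square$

## 5. Higher-rank graphs.

We turn to the second example. A *$k$-graph* [**9**: 1.1] is a countable category $\Lambda$ with a functor $d:\Lambda\to\mathbf N^k$ such that, whenever $d(f)=p+q$, there is exactly one factorization $f=gh$ with $d(g)=p$ and $d(h)=q$. Objects are identified with their identity morphisms, and $r$ and $s$ denote range and source.

Composition makes $\Lambda$ a semigroupoid with $\Lambda^f=\{g:r(g)=s(f)\}$. In particular, membership of a path in $\Lambda^{F,G}$ depends only on its range. Since $f=fs(f)$, the set of multiples of $f$ is $f\Lambda=\{fg:g\in\Lambda^f\}$.

Put $\Lambda_n=d^{-1}(n)$ and $\Lambda^v_n=\Lambda^v\cap\Lambda_n$. The $k$-graph is *row-finite without sources* when
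$$
0<|\Lambda_n^v|<\infty\quad\text{for every object }v\text{ and every }n\in\mathbf N^k. \tag{5.1}
$$

**5.2. Lemma.** *Suppose that $f$ and $g$ intersect. If $d(f)\le d(g)$, then $g\in f\Lambda$. If $d(f)=d(g)$, then $f=g$.*

*Proof.* Write $fx=gy$, and factor $g=g'g''$ with $d(g')=d(f)$, taking $g'=g$ if the degrees agree. Uniqueness of factorization, applied to $fx=g'(g''y)$, gives $f=g'$. $\square$

**5.3. Definition** [**9**: 1.5]. Under (5.1), $C^*(\Lambda)$ is the universal C\*-algebra generated by partial isometries $\{S_f\}_{f\in\Lambda}$ such that

- (i) the $S_v$, for objects $v$, are pairwise orthogonal projections,
- (ii) $S_fS_g=S_{fg}$ when $s(f)=r(g)$,
- (iii) $Q_f=S_{s(f)}$,
- (iv) $S_v=\sum_{m\in\Lambda^v_n}P_m$ for all objects $v$ and all $n\in\mathbf N^k$.

**5.4. Theorem.** *For a row-finite $k$-graph $\Lambda$ without sources, $\mathcal O(\Lambda)\cong C^*(\Lambda)$, by an isomorphism matching the generators $S_f$, $f\in\Lambda$.*

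*Proof.* Let $S$ be a tight representation. Then (5.3.ii) holds, and (3.2.a–b) give
$$
Q_f=S_f^*S_{fs(f)}=Q_fS_{s(f)}=S_{s(f)} .
$$
This is (5.3.iii), and it shows that each $S_v$ is a projection. Distinct objects are not composable, so (5.3.i) follows.

The elements of the finite set $\Lambda_n^v$ are pairwise disjoint by (5.2). They also cover $\Lambda^v$: given $g\in\Lambda^v$, choose $e\in\Lambda_n^{s(g)}$ and factor $ge=me'$ with $d(m)=n$, so that $m\in\Lambda^v_n$ intersects $g$. Tightness for $F=\{v\}$ and $G=\varnothing$ now gives (5.3.iv).

Conversely, let $S$ be the generating family of $C^*(\Lambda)$, and represent this algebra faithfully and nondegenerately on a Hilbert space $\mathcal H$. Conditions (3.2.a–c) follow from (5.3.i–iii), using $Q_fS_g=S_{s(f)}S_{r(g)}S_g$ for (b). Since $S_f=S_{r(f)}S_f$ and $S_f^*=S_{s(f)}S_f^*$, nondegeneracy gives $\sum_vS_v=1$ in the strong topology.

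Fix $n\in\mathbf N^k$. Projections whose sum is a projection are pairwise orthogonal. So by (5.3.i, iv) the $P_m$, $m\in\Lambda_n$, are pairwise orthogonal with strong sum $1$. Consequently
$$
E_n(U)=\sum_{m\in U\cap\Lambda_n}P_m\qquad(U\subseteq\Lambda)
$$
is a Boolean homomorphism: it takes intersections to products, unions to joins, and $\Lambda\setminus U$ to $1-E_n(U)$. Moreover
$$
Q_g=E_n(\Lambda^g)\quad(g\in\tilde\Lambda),\qquad\quad P_f=E_n(f\Lambda)\quad(d(f)\le n). \tag{5.4.1}
$$
The first formula is (5.3.iii–iv), or $E_n(\Lambda)=1$ when $g=1$. For the second, (5.3.iv) gives
$$
P_f=S_fS_{s(f)}S_f^*=\sum_{e\in\Lambda^{s(f)}_{n-d(f)}}P_{fe},
$$
and by unique factorization the paths $fe$ list $f\Lambda\cap\Lambda_n$ without repetition.

Taking $n\ge d(f),d(g)$, we get $P_fP_g=E_n(f\Lambda\cap g\Lambda)$. This is symmetric in $f$ and $g$ and vanishes when they are disjoint. So (3.2.d) holds, and $S$ is a representation in $\mathcal B(\mathcal H)$.

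Now let $H$ be a finite covering of $\Lambda^{F,G}$, and take $n\ge d(h)$ for all $h\in H$. Then
$$
\Lambda^{F,G}\cap\Lambda_n=\bigcup_{h\in H}h\Lambda\cap\Lambda_n .
$$
Indeed, a path on the left intersects some $h\in H$, and so lies in $h\Lambda$ by (5.2). A path on the right has the same range as some $h\in H\subseteq\Lambda^{F,G}$, and so lies in $\Lambda^{F,G}$. Applying $E_n$ and using (5.4.1) gives $Q_{F,G}=\bigvee_{h\in H}P_h$. So $S$ is tight.

The universal properties give \*-homomorphisms $C^*(\Lambda)\to\mathcal O(\Lambda)$ and $\tilde{\mathcal O}(\Lambda)\to\mathcal B(\mathcal H)$ which match the generators. The second therefore maps $\mathcal O(\Lambda)$ into $C^*(\Lambda)$, and this restriction is inverse to the first. $\square$

## References

[1] E. Bédos, S. Kaliszewski, J. Quigg and J. Spielberg, "On finitely aligned left cancellative small categories, Zappa–Szép products and Exel–Pardo algebras", arXiv:1712.09432.

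[2] J. Berstel, D. Perrin and C. Reutenauer, "Codes and Automata", Cambridge University Press, 2010.

[3] B. Blackadar, "Shape theory for C\*-algebras", *Math. Scand.* **56** (1985), 249–275.

[4] A. P. Donsig and D. Milan, "Joins and covers in inverse semigroups and tight C\*-algebras", *Bull. Aust. Math. Soc.* **90** (2014), 121–133.

[5] R. Exel, "Semigroupoid C\*-algebras", arXiv:math/0611929, revised version of 15 March 2007.

[6] R. Exel, "Tight and cover-to-join representations of semilattices and inverse semigroups", arXiv:1903.02911.

[7] R. Exel and M. Laca, "Cuntz–Krieger algebras for infinite matrices", *J. reine angew. Math.* **512** (1999), 119–172.

[8] D. G. Jones and M. V. Lawson, "Graph inverse semigroups: their characterization and completion", *J. Algebra* **409** (2014), 444–473.

[9] A. Kumjian and D. Pask, "Higher rank graph C\*-algebras", *New York J. Math.* **6** (2000), 1–20.

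[10] J. Spielberg, "Groupoids and C\*-algebras for categories of paths", *Trans. Amer. Math. Soc.* **366** (2014), 5771–5819.
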